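\documentclass[fleqn]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\half{\tfrac{1}{2}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Closed-Form Response of an Interferometer on an Elastic Rectangular Plate to High-Frequency Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The response of a free rectangular plate to a gravitational wave is known in closed form only for plus polarization and vanishing Poisson ratio.
We give a closed form for both polarizations and positive Poisson ratio, and prove that it becomes exact at high frequency, even if the quality factor grows like the square of the frequency.
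The only exceptions are accidental resonances, which for generic plates affect a set of overtones of density zero.
Each overtone splits into a multiplet with the material-independent strengths $8/[\pi^2(2j+1)^2]$, and this determines the signal of an interferometer mounted on the plate.
At fixed frequency, we prove convergence of the spectral method previously used to compute this signal.
\end{abstract}

\tableofcontents

\section{Introduction}

Our starting point is the paper \cite{SMP} by Spanner, Mieling and Palenta.
Using the equations for an elastic body in a gravitational wave (GW) \cite{Dyson,Hudelist}, they computed the signal of a Michelson interferometer attached to an undamped square plate, and found that it can exceed the signal of free mirrors.
Their solution is numerical, and its convergence was not proved.
Nat\'ario and Nazar\'e \cite{NN} have since solved the rectangular plate explicitly for plus polarization and Poisson ratio $\nu=0$, where the problem reduces to that of two rods.
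General formalisms for high frequencies were developed in Refs.~\cite{Belgacem,Gue}, the latter including damping, and free rectangles can be treated numerically by superposition methods \cite{GM,LB}.
None of these gives the response in closed form when the motion is truly two-dimensional.
Here we obtain such a form in the limit of high frequencies, for $0<\nu<1$ and both polarizations.
Near the resonances it differs from the $\nu=0$ solution at leading order, however small $\nu$ is.

We first formulate the boundary value problem with damping.
We then construct the closed form and prove that its error tends to zero (Theorem~\ref{thm:main}, the main result).
This identifies the frequencies and strengths of the high normal modes that couple to the GW (Theorem~\ref{thm:modes}).
To cover the remaining frequencies, we show that the method of Ref.~\cite{SMP} converges (Theorem~\ref{thm:spectral}).
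Finally, we compute the interferometer signal and compare it with that of free mirrors.

The speed of light is set to unity, and stresses are divided by the mass density.
We write $(u,v)=\int u\cdot v$ for the bilinear pairing on the plate, and $\|\cdot\|$ for the $L^2$ norm on the plate or on an edge, as appropriate.
Vector indices $1,2$ refer to $x,y$.

\section{Damped Plate in a Gravitational Wave}

A thin, homogeneous and isotropic plate occupies $P=[-a,a]\times[-b,b]$.
A GW at normal incidence perturbs the metric of its plane, in transverse-traceless (TT) coordinates, by
\begin{equation}
    \epsilon\,\Re\big(He^{\ii\omega t}\big)\,,\qquad
    H=\begin{pmatrix}A_+&A_\times\\A_\times&-A_+\end{pmatrix}.
\end{equation}
Let $c_1$ and $c_2$ be the longitudinal and transverse wave speeds of the plate, so that $\nu=1-2c_2^2/c_1^2$.
Unless stated otherwise, $0<\nu<1$.
With $e(u)$ the symmetrized gradient, set
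\begin{equation}
    \sigma(u)=\sC\, e(u)=2c_2^2\,e(u)+\nu c_1^2(\dv u)\,\mathbf 1\,,\qquad \cL u=-\dv\sigma(u)\,.
\end{equation}
The TT displacement $\epsilon\Re(\varphi e^{\ii\omega t})$ has the strain amplitude $e(\varphi)+\half H$ \cite{Hudelist,SMP}.
We model damping by multiplying $\sC$ by $1+\ii/Q$, where the quality factor $Q$ may depend on $\omega$.
The steady state then satisfies
\begin{equation}\label{eq:bvp}
    \cL\varphi=\Lambda\varphi\ \text{ in }P\,,\qquad
    \big(\sigma(\varphi)+c_2^2H\big)N=0\ \text{ on }\partial P\,,\qquad
    \Lambda=\frac{\omega^2}{1+\ii/Q}=:\Omega^2-\ii\eta\,,
\end{equation}
where $N$ is the outward normal and $\eta=\Omega^2/Q$.
For $a=b$ and $Q=\infty$, these are Eqs.~(8) and (9) of Ref.~\cite{SMP}.

Let $K\geq0$ be the self-adjoint operator defined by the form $\int\sigma(u):e(v)$ on $H^1(P)$, that is, $\cL$ with free edges.
By Korn's inequality its spectrum is discrete.
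We introduce the edge loads
\begin{equation}
    \ell_i^\pm[g](v)=\int_{-b}^b g(y)\big[v^i(a,y)\pm v^i(-a,y)\big]\,dy\,,\qquad i=1,2\,,
\end{equation}
and the responses $G_i=(K-\Lambda)^{-1}\ell_i^-[1]$ to a uniform normal load ($i=1$) and a uniform shear load ($i=2$).
In the weak form of \eqref{eq:bvp}, the source is $-c_2^2\int H:e(v)$. Hence
\begin{equation}\label{eq:phiG}
    \varphi=-c_2^2\big[A_+(G_1-\tilde G_1)+A_\times(G_2+\tilde G_2)\big]\,,
\end{equation}
where a tilde exchanges the roles of the two axes.
It therefore suffices to find $G_1$ and $G_2$.

For later use, let $\curl\Psi=(\Psi_y,-\Psi_x)$.
The field $W=\nabla\Phi+\curl\Psi$ has $\cL W=-c_1^2\nabla\Delta\Phi-c_2^2\curl\Delta\Psi$ and
\begin{equation}\label{eq:potentials}
\begin{aligned}
    \sigma_{xx}&=c_1^2\Delta\Phi-2c_2^2(\Phi_{yy}-\Psi_{xy})\,,\\
    \sigma_{yy}&=c_1^2\Delta\Phi-2c_2^2(\Phi_{xx}+\Psi_{xy})\,,\\
    \sigma_{xy}&=c_2^2(2\Phi_{xy}+\Psi_{yy}-\Psi_{xx})\,.
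\end{aligned}
\end{equation}

\section{Closed-Form Solution at High Frequencies}

Throughout this section, $\eta\geq\eta_0$ for an arbitrary fixed $\eta_0>0$. Equivalently, $Q\leq\Omega^2/\eta_0$.
Constants $C$ may depend on the plate and on $\eta_0$.
We set
\begin{equation}
    k_n=\frac{\pi}{a}(n+\half)\,,\qquad p_j=\frac{\pi}{b}(j+\half)\,,\qquad
    w_j=\frac{4(-1)^j}{\pi(2j+1)}\,,\qquad n,j=0,1,2,\dots\,,
\end{equation}
so that $\sum_jw_j\cos(p_jy)=1$ in $L^2(-b,b)$.

\subsection{Illustration in One Dimension}

A rod with wave speed $c_i$ responds to unit end loads with the displacement
\begin{equation}\label{eq:rod}
    \frac{\sin(qx)}{c_i^2\,q\cos(qa)}\,,\qquad q=\sqrt\Lambda/c_i\,,
\end{equation}
which has poles at the overtones $\Lambda=c_i^2k_n^2$.
For $\nu=0$ and $i=1$, this is the only non-zero component of $G_1$, and \eqref{eq:phiG} gives the solution of Ref.~\cite{NN}.
In all other cases, the rod solution leaves a traction on the edges $y=\pm b$.

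A wave that grazes a free edge is reflected with a coefficient close to $-1$, except for longitudinal waves at $\nu=0$ \cite{Achenbach}.
This suggests that the envelope of a high overtone should vanish at $y=\pm b$, although these edges are free.
Related pictures are familiar from the thickness modes of crystal plates \cite{Mindlin} and from billiards \cite{BS}.
The suggestion is not a proof, because each reflection also produces waves of the other type.
These cannot leave the plate, and for bounded $\eta$ they survive for a number of crossings of order $\Omega$.
The main task is to show that they do not mix with the overtone.
A similar difficulty arises for bouncing-ball modes of the Laplacian \cite{Hassell}.

\subsection{The Solution in Two Dimensions}

Let $F_i$ solve the scalar problem $(c_i^2\Delta+\Lambda)F_i=0$ with $c_i^2\partial_xF_i=1$ at $x=\pm a$ and $F_i=0$ at $y=\pm b$.
With $q_j^2=\Lambda/c_i^2-p_j^2$, separation of variables gives
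\begin{equation}\label{eq:F}
    F_i=\sum_{j\geq0}w_jF_{ij}\,,\qquad
    F_{ij}=\frac{\sin(q_jx)\cos(p_jy)}{c_i^2\,q_j\cos(q_ja)}
    =\frac2a\sum_{l\geq0}\frac{(-1)^l\sin(k_lx)\cos(p_jy)}{c_i^2(k_l^2+p_j^2)-\Lambda}\,.
\end{equation}
The $F_{ij}$ with different $j$ are orthogonal.
Since the numbers $k_l^2$ are uniformly separated and $\eta\geq\eta_0$, we have
\begin{equation}\label{eq:Fbound}
    \|F_{ij}\|^2=\frac{4b}{a}\sum_{l\geq0}\big|c_i^2(k_l^2+p_j^2)-\Lambda\big|^{-2}\leq C
\end{equation}
uniformly in $j$ and $\Lambda$.

Near an overtone, write $\Lambda=c_i^2(k_n^2+p^2)$ and let $n\to\infty$ with $p$ bounded.
The terms with $l\neq n$ tend to zero for each $j$.
By \eqref{eq:Fbound} and dominated convergence, the series reduces in $L^2(P)$ to an elementary function:
\begin{equation}\label{eq:envelope}
    F_i=\frac{2(-1)^n}{ac_i^2}\sin(k_nx)\,\psi_p(y)+o(1)\,,\qquad
    \psi_p(y)=\sum_{j\geq0}\frac{w_j\cos(p_jy)}{p_j^2-p^2}=\frac1{p^2}\left[\frac{\cos(py)}{\cos(pb)}-1\right].
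\end{equation}
The rod solution \eqref{eq:rod} has the same form, with $-1/p^2$ in place of $\psi_p$.

We have to exclude accidental resonances with the converted waves. Define
\begin{equation}
    s=\sqrt{\frac{1+\nu}{1-\nu}}=\sqrt{\frac{c_1^2}{c_2^2}-1}\,,\qquad
    \vartheta=\arctan\frac{(s^2-1)^{3/2}}{4s^2}\,,\qquad
    \Theta_{nm}=b\left(sk_n-\frac{m\pi-\vartheta}{sa}\right),
\end{equation}
and let $i'=3-i$.
A sequence of indices $n\to\infty$ is called \emph{detuned} (for the given $i$) if
\begin{equation}\label{eq:D1}
    n\,\dist\big((n+\half)\,c_i/c_{i'},\,\mathbb Z\big)\to\infty
\end{equation}
and, in the case $i=1$ only,
\begin{equation}\label{eq:D2}
    \liminf_n|\sin\Theta_{nm}|>0\quad\text{for each fixed }m\in\mathbb Z\,.
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<\nu<1$ and $i\in\{1,2\}$, and let $\mathbf e_i$ be the $i$-th unit vector.
Consider any sequence of values of $\Lambda$ with $\Omega\to\infty$ and $\eta\geq\eta_0$, and let $c_i^2k_n^2$ be an overtone nearest to $\Lambda$.
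\begin{enumerate}
    \item[(a)] If $|\Lambda-c_i^2k_n^2|\to\infty$, then $\|G_i\|\to0$ and $\|F_i\|\to0$.
    \item[(b)] If the indices $n$ form a detuned sequence, then $\|G_i-F_i\,\mathbf e_i\|\to0$.
    \item[(c)] If $c_1/c_2$ and $sb/a$ are irrational, there is a set $\mathcal N\subset\mathbb N$ of density one, independent of the sequence, such that $\|G_i-F_i\,\mathbf e_i\|\to0$ whenever the indices lie in $\mathcal N$.
\end{enumerate}
When one of these cases applies to each of the terms present in \eqref{eq:phiG}, the displacement is
\begin{equation}\label{eq:solution}
    \varphi^1=-c_2^2\big(A_+F_1+A_\times\tilde F_2\big)+o(1)\,,\qquad
    \varphi^2=c_2^2\big(A_+\tilde F_1-A_\times F_2\big)+o(1)\qquad\text{in }L^2(P)\,.
\end{equation}
\end{theorem}

If $\Lambda-c_i^2k_n^2$ stays bounded, $\|F_i\|$ is bounded away from zero, so the relative error also vanishes.
For $i=2$, the proof of (a) and (b) is valid for all $-1<\nu<1$.
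For a square, (c) covers all but countably many $\nu\in(0,1)$.

For some plates there are no exceptional overtones at all.
A square with $\nu=0.28$ has $c_1/c_2=5/3$ and $s=4/3$.
Neither $5(2n+1)/6$ nor $3(2n+1)/10$ is ever an integer, which gives \eqref{eq:D1}.
Moreover $\cos2\vartheta=36521/37207$, so $\vartheta/\pi$ is irrational, since the only rational cosines of rational multiples of $\pi$ are $0,\pm\half,\pm1$.
Thus $\Theta_{nm}=\tfrac23(2n+1)\pi-\tfrac34m\pi+\tfrac34\vartheta$ takes finitely many values modulo $\pi$, none of them zero, which gives \eqref{eq:D2}.

\subsection{Proof of Theorem \ref{thm:main}}

We argue by duality.
For each $\Lambda$ in the sequence, take any vector field $f$ with $\|f\|=1$ and put $v=(K-\Lambda)^{-1}f$. Then
\begin{equation}\label{eq:v}
    (G_i,f)=\ell_i^-[1](v)\,,\qquad \|v\|\leq1/\eta_0\,,\qquad\|(K-\Omega^2)v\|\leq1\,.
\end{equation}
For any smooth field $W$ on $P$, integration by parts gives
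\begin{equation}\label{eq:green}
    \oint_{\partial P}\sigma(W)N\cdot v=(W,f)-\big((\cL-\Lambda)W,v\big)\,.
\end{equation}
We need three facts about the boundary values of $v$, which are proved in the appendices.

\begin{lemma}\label{lem:edge}
Let $T$ be a Lipschitz vector function on an edge $\Gamma$, let $T'$ be its derivative along $\Gamma$, and let $d$ be the distance to the nearest corner. For large $\Omega$,
\begin{equation}
    \text{(i)}\quad\Big|\int_\Gamma T\cdot v\Big|\leq C\,\Omega^{1/2}\|T\|\,,\qquad\qquad
    \text{(ii)}\quad\Big|\int_\Gamma T\cdot v\Big|^2\leq C\,\|T\|\big(\|T\|+\|d\,T'\|\big)\,.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:slow}
Let $g\in C^\infty[-b,b]$ and $i\in\{1,2\}$.
If $\min_l|\Lambda-c_i^2k_l^2|\to\infty$, then $\ell_i^-[g](v)\to0$.
If $\min_l|\Lambda-(c_i\,l\pi/a)^2|\to\infty$, then $\ell_i^+[g](v)\to0$.
\end{lemma}

\begin{lemma}\label{lem:fast}
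Let $\Lambda-c_i^2k_n^2$ be bounded, and if $i=1$ assume \eqref{eq:D2}. Then
\begin{equation}
    \int_{-a}^a\sin(k_nx)\big[v^i(x,b)+v^i(x,-b)\big]\,dx\to0\,.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Lemma~\ref{lem:slow} with $g=1$ gives $(G_i,f)\to0$ for every choice of the fields $f$, and hence $\|G_i\|\to0$.
The sum in \eqref{eq:Fbound} tends to zero for each $j$, so $\|F_i\|\to0$ by dominated convergence.

(b) By (a), after passing to subsequences, we may assume that $\Lambda-c_i^2k_n^2$ is bounded.
Fix $j$ and take $q=q_j$ with $\Re q>0$.
The modulus of $q^2-k_n^2$ lies between two positive constants.
Therefore $|q-k_n|$ is of exact order $1/\Omega$, and $1/(q\cos qa)$ is bounded. Set
\begin{equation}
    U=\frac{\cos(qx)\cos(p_jy)}{c_i^2q^2\cos(qa)}\,,\qquad
    W=-\nabla U\ \text{ if }i=1\,,\qquad W=\curl U\ \text{ if }i=2\,.
\end{equation}
Then $(\cL-\Lambda)W=0$ and $W=F_{ij}\mathbf e_i+O(1/\Omega)$.
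By \eqref{eq:potentials} and $\cos(p_jb)=0$, the traction $\sigma(W)N$ consists, up to $O(1/\Omega)$, of three parts:
\begin{itemize}
    \item $\pm\cos(p_jy)\,\mathbf e_i$ on $x=\pm a$;
    \item a bounded multiple of $\sin(p_jy)\,\mathbf e_{i'}$, the same on both edges $x=\pm a$;
    \item a bounded multiple of $\sin(k_nx)\,\mathbf e_i$, the same on both edges $y=\pm b$.
\end{itemize}
Insert this into \eqref{eq:green}.
The $O(1/\Omega)$ remainder contributes $o(1)$ by Lemma~\ref{lem:edge}(i).
Condition \eqref{eq:D1} implies $\min_l|\Lambda-(c_{i'}l\pi/a)^2|\to\infty$, so the second part contributes $o(1)$ by Lemma~\ref{lem:slow}.
The third part contributes $o(1)$ by Lemma~\ref{lem:fast}. Hence
\begin{equation}\label{eq:singlej}
    \ell_i^-[\cos(p_jy)](v)=(F_{ij}\mathbf e_i,f)+o(1)\,.
\end{equation}
To sum over $j$, let $g_J=1-\sum_{j<J}w_j\cos(p_jy)$, so that $\|g_J\|\to0$. With $d=b-|y|$,
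\begin{equation}
    |g_J'|=\frac2b\Big|\sum_{j<J}\cos(p_jd)\Big|=\frac{|\sin(J\pi d/b)|}{b\sin(\pi d/2b)}\leq\frac1d\,.
\end{equation}
Lemma~\ref{lem:edge}(ii) thus gives $|\ell_i^-[g_J](v)|\leq C\|g_J\|^{1/2}$, uniformly in $\Lambda$.
By \eqref{eq:Fbound}, also $\|\sum_{j\geq J}w_jF_{ij}\|\leq C\|g_J\|$.
Together with \eqref{eq:singlej}, this shows $\limsup|(G_i-F_i\mathbf e_i,f)|\leq C\|g_J\|^{1/2}$ for every $J$, which proves (b).

(c) Let $E_n$ be the supremum of $\|G_i-F_i\mathbf e_i\|$ over all $\Lambda$ with $\eta\geq\eta_0$ and nearest index $n$.
By (b), $E_n\to0$ along every detuned sequence.
Suppose that, for some $\varepsilon>0$, the set $\{n:E_n>\varepsilon\}$ has upper density $\rho>0$.
By Weyl's equidistribution theorem, we can choose $\varepsilon_*,\varepsilon_m>0$ such that the densities of the sets
\begin{equation}
    B_*=\big\{n:\dist\big((n+\half)c_i/c_{i'},\mathbb Z\big)<\varepsilon_*\big\}\,,\qquad
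    B_m=\big\{n:|\sin\Theta_{nm}|<\varepsilon_m\big\}\,,\quad m\in\mathbb Z\,,
\end{equation}
add up to less than $\rho$.
For each $J$ there is then an $n_J>J$ with $E_{n_J}>\varepsilon$ that lies neither in $B_*$ nor in any $B_m$ with $|m|\leq J$.
The sequence $n_J$ is detuned, a contradiction.
So every set $\{n:E_n>\varepsilon\}$ has density zero, which is equivalent to $E_n\to0$ along a set of density one.
\end{proof}

Irrationality of $c_1/c_2$ was used only to make $B_*$ small.
The square of Ref.~\cite{SMP} has $c_1/c_2=65/18$ and $s=\sqrt{3901}/18$.
Here $s$ is irrational, and for $i=1$ the set $B_*$ is empty if $\varepsilon_*\leq1/36$.
Thus (c) also holds for that plate in a plus-polarized wave.

\subsection{Splitting of the Resonances}

Let $u_\alpha$ be the real orthonormal modes of the undamped plate, $Ku_\alpha=\lambda_\alpha u_\alpha$, and let $\mathbf x=(x,y)$.
Since $\sigma(\half H\mathbf x)=c_2^2H$, the mode expansion of \eqref{eq:bvp} gives
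\begin{equation}\label{eq:strength}
    \|\varphi\|^2=\sum_\alpha\frac{S_\alpha}{|\lambda_\alpha-\Lambda|^2}\,,\qquad
    S_\alpha=\big|\half\lambda_\alpha(H\mathbf x,u_\alpha)\big|^2\,.
\end{equation}
This is the standard coupling through the quadrupole moment of a mode \cite{Maggiore}, which was suggested in Ref.~\cite{SMP} as the explanation of the observed resonances.
Although the modes are not known explicitly, Theorem~\ref{thm:main} determines how the strengths $S_\alpha$ are distributed.

\begin{theorem}\label{thm:modes}
Consider a square plate and a wave of unit amplitude that is purely plus-polarized ($i=1$) or purely cross-polarized ($i=2$).
Let $I$ be a bounded interval with no endpoint of the form $c_i^2p_j^2$. Along every detuned sequence,
\begin{equation}
    \sum_{\alpha:\ \lambda_\alpha-c_i^2k_n^2\in I}S_\alpha\ \longrightarrow\ 16c_2^4\sum_{j:\ c_i^2p_j^2\in I}\frac{8}{\pi^2(2j+1)^2}\,.
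\end{equation}
\end{theorem}

\begin{proof}
Fix $z$ with $\Im z<0$, and take $\Lambda=c_i^2k_n^2+z$ and $\eta_0=|\Im z|$.
By \eqref{eq:solution} and \eqref{eq:envelope}, the sum in \eqref{eq:strength} tends to $8c_2^4\sum_jw_j^2/|c_i^2p_j^2-z|^2$.
Thus the Poisson integrals of the positive measures $\sum_\alpha S_\alpha\delta_{\lambda_\alpha-c_i^2k_n^2}$ converge at every such $z$ to that of $8c_2^4\sum_jw_j^2\delta_{c_i^2p_j^2}$.
This implies vague convergence of the measures, which is the claim.
\end{proof}

For $\nu=0$ and plus polarization, the whole strength $16c_2^4$ sits at $c_1^2k_n^2$.
In Theorem~\ref{thm:modes} none of it remains there.
It is shared among the lines $c_i^2(k_n^2+p_j^2)$ in the proportions $81\%$, $9\%$, $3\%$, and so on, for any material.

\section{Convergence of the Spectral Method}

We now fix $\Lambda$, allow $Q=\infty$, and take $A_\times=0$, since only plus polarization contributes to the signal below.
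We work in the symmetry class of the solution: $\varphi^1$ is odd in $x$ and even in $y$, and $\varphi^2$ has the opposite parities.
Diagonal stresses are then even in both variables, and the shear stress is odd in both.

\subsection{Variational Form of the Truncated System}

Let $\Pi$ truncate Fourier series with periods $2a$ and $2b$ at mode number $M$ in each variable.
Denote by $V_M$ and $X_M$ the truncated vector fields and symmetric tensor fields of our symmetry class, and let $\Sigma_M=\{\tau\in X_M:\tau N=0\text{ on }\partial P\}$.
The unknowns in the method of Ref.~\cite{SMP} are $\varphi_M\in V_M$ and two even truncated jump functions $d_0(y)$ and $e_0(x)$.
With all indices and sums cut off at $M$, Eqs.~(30) of that paper are the Fourier components of
\begin{equation}\label{eq:scheme}
\begin{aligned}
    &\sC^{-1}\sigma_M=e(\varphi_M)+\half H+\diag\big(d_0(y)\,\Pi\delta(x-a),\ e_0(x)\,\Pi\delta(y-b)\big)\,,\\
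    &\dv\sigma_M+\Lambda\varphi_M=0\,,\qquad\sigma_M\in\Sigma_M\,.
\end{aligned}
\end{equation}

The shear component of every $\tau\in X_M$ vanishes on $\partial P$, and pairing $\tau$ with the jump terms tests its normal components there.
The jump terms therefore parametrize the orthogonal complement of $\Sigma_M$ in $X_M$.
With $u_M=\varphi_M+\half\Pi H\mathbf x$, the first line of \eqref{eq:scheme} is thus equivalent to
\begin{equation}
    (\sC^{-1}\sigma_M,\tau)=-(u_M,\dv\tau)\qquad\text{for all }\tau\in\Sigma_M\,.
\end{equation}
This determines $\sigma_M$ from $u_M$, and $K_Mu_M=-\dv\sigma_M$ defines a symmetric operator $K_M\geq0$ on $V_M$.
Put $u=\varphi+\half H\mathbf x$ and $f=-\half\Lambda H\mathbf x$.
The exact and truncated problems become
\begin{equation}\label{eq:both}
    (K-\Lambda)u=f\,,\qquad(K_M-\Lambda)u_M=\Pi f\,.
\end{equation}

\subsection{Error Estimate}

Let $R=(K+1)^{-1}$ and $R_M=(K_M+1)^{-1}$.
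We use two known estimates:
\begin{equation}\label{eq:known}
    \|Rg\|_{H^2}\leq C\|g\|\,,\qquad\|(1-\Pi)g\|\leq CM^{-1/2}\|g\|_{H^1}\,.
\end{equation}
The first is the regularity of the pure traction problem on a convex polygon \cite{BrennerSung}.
The second follows from one integration by parts in the Fourier coefficients and needs no periodicity.

For real $g\in V_M$, consider the functional $(\sC^{-1}\tau,\tau)+\|g+\dv\tau\|^2$.
Over all $\tau$ with $\tau N=0$, its minimum is $(g,Rg)$, attained at $\sigma=\sigma(Rg)$.
Over $\Sigma_M$, its minimum is $(g,R_Mg)$.
Expanding around $\sigma$ gives, for every $\tau\in\Sigma_M$,
\begin{equation}\label{eq:cea}
    0\leq\big(g,(R_M-R)g\big)\leq C\|\sigma-\tau\|^2+\|\dv(\sigma-\tau)\|^2\,.
\end{equation}
We choose
\begin{equation}
    \tau=\Pi\sigma-\diag\big((\Pi\sigma_{xx})(a,y),\ (\Pi\sigma_{yy})(x,b)\big)\in\Sigma_M\,.
\end{equation}
The periodic continuation of $\sigma$ lies in $H^1$, by \eqref{eq:known}, the parities and $\sigma_{xy}|_{\partial P}=0$.
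Hence $\|\sigma-\Pi\sigma\|\leq C\|g\|/M$.
Since $\sigma_{xx}(a,y)=0$, the function $-(\Pi\sigma_{xx})(a,y)$ is a sum over $x$-mode numbers beyond $M$.
By the Cauchy--Schwarz inequality its norm is at most $CM^{-1/2}\|\partial_x\sigma_{xx}\|$, and likewise for $\sigma_{yy}$.
The subtracted tensor is divergence-free, so $\dv(\sigma-\tau)=(1-\Pi)\dv\sigma=(1-\Pi)Rg$.
The right-hand side of \eqref{eq:cea} is therefore at most $C\|g\|^2/M$.
Also $\|R(1-\Pi)\|=\|(1-\Pi)R\|\leq CM^{-1/2}$ by \eqref{eq:known}. In operator norm we obtain
\begin{equation}\label{eq:resolvents}
    \|(R_M-\Pi R)\Pi\|\leq C/M\,,\qquad\|R_M\Pi-R\|\leq CM^{-1/2}\,.
\end{equation}

Suppose that $\Lambda$ is not an eigenvalue of $K$.
Then $1-(\Lambda+1)R$ is invertible, so $1-(\Lambda+1)R_M$ has a uniformly bounded inverse for large $M$.
With $g=f+(\Lambda+1)u\in H^1$, Eqs.~\eqref{eq:both} give
\begin{equation}
    \big[1-(\Lambda+1)R_M\big](\Pi u-u_M)=(\Pi R-R_M)\Pi g+\Pi R(1-\Pi)g\,.
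\end{equation}
The first term on the right is $O(1/M)$ by \eqref{eq:resolvents}.
The second is at most $\|R(1-\Pi)\|\,\|(1-\Pi)g\|=O(1/M)$.
Since $\Pi u-u_M=\Pi\varphi-\varphi_M$, and since norm convergence of compact self-adjoint operators implies convergence of their eigenvalues, we have proved the following.

\begin{theorem}\label{thm:spectral}
Let $A_\times=0$, and suppose that $\Lambda$ is not an eigenvalue of $K$ in the above symmetry class.
For all large $M$, the system \eqref{eq:scheme} has a unique solution, and $\|\varphi_M-\Pi\varphi\|\leq C(\Lambda)|A_+|/M$.
In particular, $\varphi_M\to\varphi$ in $L^2(P)$.
The eigenvalues of $K_M$ converge, with multiplicity, to those of $K$ in this class, so the method has no spurious resonances in the limit.
\end{theorem}

\section{Interferometer}

\subsection{Setup and Assumptions}

As in Ref.~\cite{SMP}, we take a square plate, with the beam splitter at $(-X,-Y)$ and the mirrors at $(-X,Y)$ and $(X,-Y)$.
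We allow any placement $0<X,Y<a$.
The components follow the material, and the light travel time is neglected, which requires $\omega a\ll1$.
Since sound is much slower than light, this leaves a wide range $c_1\ll\omega a\ll1$ of high overtones.
The plate must be thin compared with the acoustic wavelength.

\subsection{Calculation of the Signal}

The difference of the round-trip lengths is given by Eq.~(40) of Ref.~\cite{SMP} in terms of the physical displacement $\varphi+\half H\mathbf x$.
The cross-polarized part cancels by parity. For $A_+=1$ and $A_\times=0$, that equation becomes
\begin{equation}
    \Delta l=-2\epsilon\,\Re\big[(X+Y+D)\,e^{\ii\omega t}\big]\,,\qquad D=2\big(\varphi^1-\varphi^2\big)(X,Y)\,.
\end{equation}
Free mirrors have $D=0$.
An error that is small in $L^2(P)$ gives a signal error that is small in mean square over the placements $(X,Y)$, and limits below are meant in this sense.

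At fixed frequency, Theorem~\ref{thm:spectral} shows that the signal computed from \eqref{eq:scheme} converges to the true one.
At high frequency, Theorem~\ref{thm:main} gives $D=-2c_2^2[F_1(X,Y)+F_1(Y,X)]+o(1)$.
In particular, let $\Lambda=c_1^2(k_n^2+p^2)$ with $p$ bounded, $\eta\geq\eta_0$ and $n$ as in (b) or (c). Then \eqref{eq:envelope} yields
\begin{equation}\label{eq:signal}
    D=\frac{2(1-\nu)(-1)^n}{ap^2}\left[\sin(k_nX)\Big(1-\frac{\cos pY}{\cos pa}\Big)+\sin(k_nY)\Big(1-\frac{\cos pX}{\cos pa}\Big)\right]+o(1)\,.
\end{equation}

\subsection{Results}

Let $\mathcal G^2$ be the mean of $|X+Y+D|^2$ over all placements, divided by its free-mirror value $7a^2/6$.
If $\eta\geq\eta_0$ and the distance from $\Lambda$ to the overtones $c_1^2k_n^2$ tends to infinity, then $\mathcal G\to1$ by Theorem~\ref{thm:main}(a), with no detuning assumption.
This holds in particular whenever $Q/\Omega^2\to0$, which is a precise version of the free-fall limit discussed in Ref.~\cite{Gue}.

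Near an overtone we insert \eqref{eq:signal}.
The mixed terms average to zero by the Riemann--Lebesgue lemma, and Parseval's identity for $\psi_p$ gives
\begin{equation}\label{eq:gain}
    \mathcal G^2=1+\frac{192(1-\nu)^2}{7\pi^2}\sum_{j\geq0}\frac{1}{(2j+1)^2\,\big|\pi^2(j+\half)^2-a^2p^2\big|^2}+o(1)\,.
\end{equation}
In this limit, the mean-square signal on the plate therefore exceeds that of free mirrors throughout each multiplet.
At the center of the strongest line, where $\Re p^2=p_0^2$, the term $j=0$ alone gives
\begin{equation}
    \mathcal G^2\geq1+\frac{192(1-\nu)^2}{7\pi^6}\,\frac{Q^2}{(n+\half)^4}+o(1)\,.
\end{equation}
The plate thus enhances the signal at the $n$-th overtone once $Q$ is of order $n^2$.
In this same regime the $\nu=0$ formula fails.
It lacks the two factors in round brackets in \eqref{eq:signal}, and it places the resonance at $p=0$, where \eqref{eq:signal} has no pole.

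\section{Conclusion}

We have found the high-frequency response of a rectangular plate to a GW in closed form, for positive Poisson ratio and both polarizations.
The free edges act on the envelope of a high overtone as if they were fixed.
Each overtone consequently splits into a multiplet whose relative strengths do not depend on the material, and the interferometer signal and its gain over free mirrors are given by \eqref{eq:signal} and \eqref{eq:gain}.
For plus polarization at fixed frequency, we have shown that the spectral method of Ref.~\cite{SMP} converges.

The closed form is asymptotic, and we have not given a rate for its error.
The error is controlled in mean square over the positions of the components, not at each individual position.
The accidental resonances excluded by \eqref{eq:D1} and \eqref{eq:D2}, and plus polarization for $\nu<0$, remain open.
A larger signal also need not mean a better sensitivity, since we have not considered noise.

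\appendix

\section{Edge Estimates}

\begin{proof}[Proof of Lemma \ref{lem:edge}]
The trace inequality and Korn's inequality give
\begin{equation}\label{eq:trace}
    \|u\|^2_{L^2(\partial P)}\leq C\|u\|\big(\|u\|+\|K^{1/2}u\|\big)\,.
\end{equation}
By \eqref{eq:v}, $\|K^{1/2}v\|\leq C\Omega$, which proves (i).

For (ii) we may take $T$ real.
Using a fixed partition of unity, we may also assume that $T$ vanishes on the last quarter of $\Gamma$.
Let $r$ be the distance from the other end, so that $r\leq3d$ on the support of $T$.
Write $v=v_0+v_1$, where $v_0$ contains the modes with $|\sqrt{\lambda_\alpha}-\Omega|\leq1$.
All other modes have $|\lambda_\alpha-\Omega^2|\geq\sqrt{\lambda_\alpha}+\Omega$.
Hence $\|v_1\|\leq1/\Omega$ and $\|K^{1/2}v_1\|\leq1$, and by \eqref{eq:trace} the contribution of $v_1$ is at most $C\|T\|$.
For $v_0$, the Cauchy--Schwarz inequality gives
\begin{equation}
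    \Big|\int_\Gamma T\cdot v_0\Big|^2\leq C\,\mu\big([\Omega-1,\Omega+1]\big)\,,\qquad
    \mu=\sum_\alpha\Big(\int_\Gamma T\cdot u_\alpha\Big)^2\delta_{\sqrt{\lambda_\alpha}}\,.
\end{equation}

Consider the infinite quadrant that contains $P$ and has its vertex at $r=0$.
Let $K_\infty$ be its elasticity operator with free edges, and let $\mu_\infty$ be the spectral measure of $\sqrt{K_\infty}$ for the same load $T$.
Thus $\mu_\infty([0,\kappa])$ is the squared norm of the functional $u\mapsto\int T\cdot u\,dr$ on the spectral subspace $\mathcal H_\kappa$ where $\sqrt{K_\infty}\leq\kappa$.
Inequality \eqref{eq:trace} holds on the quadrant, as one sees by tiling it with squares.
On $\mathcal H_1$ the functional is therefore represented by a vector $BT$, where $B$ is a bounded operator on $L^2(0,\infty)$.
The unitary dilation $u\mapsto\kappa u(\kappa\,\cdot)$ maps $\mathcal H_1$ onto $\mathcal H_\kappa$.
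With $T_\kappa(r)=T(r/\kappa)$, it follows that $\mu_\infty([0,\kappa])=\|BT_\kappa\|^2$.
This tends to zero as $\kappa\to0$, and
\begin{equation}\label{eq:density}
    \frac{d}{d\kappa}\mu_\infty([0,\kappa])\leq2\|B\|^2\,\|T_\kappa\|\,\|\partial_\kappa T_\kappa\|=2\|B\|^2\,\|T\|\,\|rT'\|\,.
\end{equation}

We transfer this bound to $P$ by the usual short-time wave argument (cf.\ \cite{Hormander}).
If the load $T$ is switched on at $t=0$, the resulting finite-energy solution $u(t)$ satisfies
\begin{equation}
    \int_\Gamma T\cdot u(t)=\int\frac{1-\cos\kappa t}{\kappa^2}\,d\mu(\kappa)\,.
\end{equation}
By finite propagation speed, the solutions on $P$ and on the quadrant coincide up to a time $t_0>0$ that depends only on the plate.
Differentiating twice, we see that the cosine transforms of $\mu$ and $\mu_\infty$ agree as distributions on $(-t_0,t_0)$.
Choose an even Schwartz function $\beta\geq0$ with $\beta\geq1$ on $[-1,1]$ and with Fourier transform supported in $(-t_0,t_0)$.
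Then $\beta(\kappa-\Omega)+\beta(\kappa+\Omega)$ has the same integral against $\mu$ and $\mu_\infty$.
By \eqref{eq:density}, $\mu([\Omega-1,\Omega+1])\leq C\|T\|\,\|rT'\|$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slow}]
Cutting $g$ off smoothly within a distance $\delta$ of $y=\pm b$ changes $\ell_i^\pm[g](v)$ by $O(\delta^{1/2})$, uniformly in $\Lambda$, by Lemma~\ref{lem:edge}(ii).
We may therefore assume that $g$ vanishes near $\pm b$.
Let $q=\sqrt\Lambda/c_i$ with $\Re q>0$, and set
\begin{equation}
    h(x)=\frac{\cos qx}{\Lambda\cos qa}\ \text{ for }\ell_i^-\,,\qquad
    h(x)=\frac{\sin qx}{\Lambda\sin qa}\ \text{ for }\ell_i^+\,.
\end{equation}
Let $\varrho$ be the distance from $q$ to the zeros of $\cos(qa)$ or $\sin(qa)$, respectively.
The hypothesis implies $|q|\varrho\to\infty$.
From $|\cos qa|^2=\cos^2(a\Re q)+\sinh^2(a\Im q)$ and the analogous formula for the sine, we get
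\begin{equation}
    \varepsilon:=\max_{|x|\leq a}\big(|h|+|h'|\big)\leq\frac{C}{|q|}\Big(1+\frac1\varrho\Big)\to0\,.
\end{equation}
Take $W=-\nabla(hg)$ if $i=1$ and $W=\curl(hg)$ if $i=2$.
Since $(c_i^2\Delta+\Lambda)(hg)=c_i^2hg''$, the right-hand side of \eqref{eq:green} is $O(\varepsilon)$.
There is no traction on $y=\pm b$.
By \eqref{eq:potentials}, the traction on $x=\pm a$ is $\pm\Lambda h(\pm a)\,g\,\mathbf e_i$, which is the required load, plus $O(\varepsilon)$ multiples of the fixed functions $g'$ and $g''$.
The latter contribute $O(\varepsilon)$ by Lemma~\ref{lem:edge}(ii).
\end{proof}

\section{Converted Waves}

Here we prove Lemma~\ref{lem:fast}.
Write $k=k_n$ and $\Lambda_0=c_i^2k^2$.
Since $\|v\|$ and $\|(K-\Lambda_0)v\|$ are bounded, \eqref{eq:green} gives
\begin{equation}\label{eq:green0}
    \Big|\oint_{\partial P}\sigma(W)N\cdot v\Big|\leq C\big(\|W\|+\|(\cL-\Lambda_0)W\|\big)\,.
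\end{equation}
All fields $W$ below have $\|W\|=O(1/k)$.
We call a traction \emph{negligible} if its integral against $v$ tends to zero.
By Lemma~\ref{lem:edge}(i), tractions of size $O(1/k)$ are negligible.
By Lemma~\ref{lem:edge}(ii), so are bounded multiples of an exponential that decays away from a corner at a rate of order $k$.

\subsection{Shear Overtones}

Let $i=2$ and $\gamma=k\sqrt{1-c_2^2/c_1^2}$. The field
\begin{equation}
    W=\nabla\left[\frac{\sin(kx)\sinh(\gamma y)}{k^2\sinh(\gamma b)}\right]-\frac{2\gamma\coth(\gamma b)}{k^2}\sin(kx)\,\mathbf e_2
\end{equation}
satisfies $(\cL-\Lambda_0)W=0$.
Its shear stress is proportional to $\cos(kx)[\cosh\gamma y-\cosh\gamma b]$ and vanishes on all four edges.
The normal traction on $x=\pm a$ is a bounded multiple of $\sinh(\gamma y)/\sinh(\gamma b)$, which is negligible.
On both edges $y=\pm b$, the traction is $c_2^2\sin(kx)\,\mathbf e_2$.
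Now \eqref{eq:green0} proves the lemma for $i=2$.

\subsection{Longitudinal Overtones}

Let $i=1$, so that $\Lambda_0=c_2^2k^2(1+s^2)$, and note that $c_2^2(s^2-1)=\nu c_1^2$.
Fix a smooth function $\chi$ that equals $1$ on $(-\infty,\half]$ and $0$ on $[1,\infty)$.
We first show that, for every fixed $r\in C^\infty[-a,a]$,
\begin{equation}\label{eq:twoclaims}
    \int_{-a}^a r\,e^{\ii kx}\,v^2(x,b)\,dx\to0\,,\qquad
    \limsup\Big|\int_{-a}^a r\,e^{\ii kx}\,v^1(x,b)\,dx\Big|\leq C\|r\|\,,
\end{equation}
with $C$ independent of $r$.
The bounds on $v$ are invariant under reflections of the plate and under complex conjugation.
The same statements therefore follow for $e^{-\ii kx}$ and for $y=-b$.

\paragraph{Step 1: the normal component.}
Fix $0<\delta<b$ and take $W=\nabla\Phi$ with $\Phi=k^{-2}r(x)e^{\ii kx}\chi((b-y)/\delta)$. Then
\begin{equation}
    (\Delta+k^2)\Phi=k^{-2}e^{\ii kx}\big(2\ii kr'\chi+r''\chi+\delta^{-2}r\chi''\big)\,,
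\end{equation}
so $\limsup\|(\cL-\Lambda_0)W\|=O(\delta^{1/2})$.
Up to $O(1/k)$, the traction is $-\nu c_1^2\,re^{\ii kx}\,\mathbf e_2$ on $y=b$, zero on $y=-b$, and a bounded multiple of $\chi((b-y)/\delta)\,\mathbf e_1$ on $x=\pm a$.
The last part contributes $O(\delta^{1/2})$ by Lemma~\ref{lem:edge}(ii).
Since $\nu\neq0$, letting $k\to\infty$ and then $\delta\to0$ in \eqref{eq:green0} proves the first claim.

\paragraph{Step 2: the tangential component.}
By a partition of unity and the symmetries just mentioned, we may assume $r=0$ for $x\leq-a/2$.
Extend $r$ smoothly beyond $x=a$, and set $r_\delta(x)=r(x)\chi((x-a)/\delta)$ with $\delta=k^{-3/5}$.
With $\delta_0=\min(sa/2,b)$, take the shear beam
\begin{equation}
    W=\curl\Psi\,,\qquad\Psi=k^{-2}\alpha\,e^{\ii k(x+s(y-b))}\,,\qquad
    \alpha=r_\delta\Big(x+\frac{b-y}{s}\Big)\,\chi\Big(\frac{b-y}{\delta_0}\Big)\,.
\end{equation}
It satisfies
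\begin{equation}
    \big(\Delta+k^2(1+s^2)\big)\Psi=k^{-2}e^{\ii k(x+s(y-b))}\big[2\ii k(\partial_x+s\partial_y)\alpha+\Delta\alpha\big]\,.
\end{equation}
The operator $\partial_x+s\partial_y$ annihilates the first factor of $\alpha$, and for $l\geq1$ the $l$-th derivative of $r_\delta$ has norm $O(\delta^{1/2-l})$. Hence
\begin{equation}
    \|(\cL-\Lambda_0)W\|\leq C\|r\|+O\big(\delta^{1/2}+k^{-1}\delta^{-3/2}+k^{-2}\delta^{-5/2}\big)=C\|r\|+o(1)\,.
\end{equation}
There is no traction on $x=-a$ or $y=-b$.
The traction $T$ on $x=a$ is supported within $s\delta$ of the corner, with $T=O(1)$ and $T'=O(k)$.
By Lemma~\ref{lem:edge}(ii) it contributes $O(k^{1/2}\delta)=o(1)$.
On $y=b$, where $r_\delta=r$, the traction is
\begin{equation}
    \big(-\nu c_1^2\,\mathbf e_1+2sc_2^2\,\mathbf e_2\big)\,re^{\ii kx}+O(1/k)\,.
\end{equation}
Its normal part is negligible by Step 1, so \eqref{eq:green0} proves the second claim in \eqref{eq:twoclaims}.

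\paragraph{Step 3: standing shear waves.}
Fix $m\in\mathbb Z$ and set
\begin{equation}
    \xi=\xi_m=k+\frac{m\pi-\vartheta}{a}\,,\qquad\zeta=\sqrt{k^2(1+s^2)-\xi^2}\,,\qquad\gamma=\sqrt{\zeta^2-k^2}\,.
\end{equation}
Up to $O(1/k)$, the ratios $\xi/k$, $\zeta/k$ and $\gamma/k$ equal $1$, $s$ and $\sqrt{s^2-1}$, and $\zeta b$ equals $\Theta_{nm}$.
In particular, $\gamma$ is real and of order $k$, because $\nu>0$.
Take $W=\nabla\Phi+\curl\Psi$ with
\begin{equation}
    \Psi=\frac{\sin(\xi x)\sin(\zeta y)}{k^2}\,,\qquad
    \Phi=Z\,\frac{\cosh(\gamma x)\cos(\zeta y)}{k^2\cosh(\gamma a)}\,,\qquad
    Z=-\frac{2s\cos(\xi a)}{s^2-1}\,.
\end{equation}
Then $(\cL-\Lambda_0)W=0$. At $x=\pm a$, Eq.~\eqref{eq:potentials} gives
\begin{equation}
\begin{aligned}
    \sigma_{xx}&=c_2^2\big[(s^2-1)Z+2s\cos(\xi a)\big]\cos(\zeta y)+O(1/k)\,,\\
    \sigma_{xy}&=\mp c_2^2\big[2s\sqrt{s^2-1}\,Z+(s^2-1)\sin(\xi a)\big]\sin(\zeta y)+O(1/k)\,.
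\end{aligned}
\end{equation}
The first bracket vanishes by the choice of $Z$.
The second vanishes because $\cot(\xi a)=\tan\vartheta=(s^2-1)^{3/2}/(4s^2)$.

On $y=\pm b$, the tractions due to $\Phi$ decay exponentially away from the corners and are negligible.
The normal traction due to $\Psi$ is a bounded multiple of $\cos(\xi x)$, which is negligible by Step 1.
What remains on both edges is $-\nu c_1^2\sin(\Theta_{nm})\sin(\xi x)\,\mathbf e_1+O(1/k)$.
By \eqref{eq:green0} and \eqref{eq:D2},
\begin{equation}\label{eq:eachm}
    \int_{-a}^a\sin(\xi_mx)\big[v^1(x,b)+v^1(x,-b)\big]\,dx\to0\qquad\text{for each }m\,.
\end{equation}

\paragraph{Step 4: completeness.}
The functions $e^{\ii(m\pi-\vartheta)x/a}$ form an orthogonal basis of $L^2(-a,a)$.
In this basis the constant $1$ has the real coefficients $\beta_m=\sin(m\pi-\vartheta)/(m\pi-\vartheta)$.
Let $r_J$ be the remainder after the terms with $|m|\leq J$.
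It is smooth and independent of $n$, and $\|r_J\|\to0$.
Multiplying the expansion by $e^{\ii kx}$ and taking imaginary parts gives
\begin{equation}
    \sin(kx)=\sum_{|m|\leq J}\beta_m\sin(\xi_mx)+\Im\big(r_Je^{\ii kx}\big)\,.
\end{equation}
By \eqref{eq:eachm} and \eqref{eq:twoclaims}, the modulus of the integral in Lemma~\ref{lem:fast} has upper limit at most $C\|r_J\|$.
Letting $J\to\infty$ completes the proof. \qed

\end{document}
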